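# Chiral and interacting exceptional supermultiplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a chiral non-gravitational supermultiplet in $E_7$ generalised geometry, with 16 supercharges and a self-dual field strength for the tensor potential in $R_2$. It is the seven-dimensional vector multiplet on one section and the six-dimensional $(2,0)$ tensor multiplet on the other. We then give it interactions to all orders, keeping manifest $SL(8)$ covariance and gaining 16 non-linear supersymmetries. One set of superfield equations describes the D6-brane on the first section and the M5-brane on the second. The seven-dimensional Born–Infeld equations become an $E_7$ Bianchi identity. The known multiplets for $n=4,5,6$ arise on shell as truncations and inherit the interactions.

## 1. Background

Exceptional generalised geometry [1,2] admits tensor gauge fields in a sequence of modules $R_k$ of $E_n$. They behave much like differential forms [3]. Cederwall [4] placed them in minimal supermultiplets without gravity for $n=4,5,6$. These multiplets are free, and are covariant under the local subgroup $\overline H$ of the duality group. For $n=7$ a non-chiral multiplet has 32 supercharges, and ref. [4] left open whether a chiral one exists. The related twistor construction [5] also ends at $n=6$.

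Later work has incorporated vector and tensor multiplets in half-maximal truncations and orbifolds of exceptional field theory [6,7], where they couple to supergravity. Brane dynamics has been formulated using the exceptional geometry of the target space [8,9]. In ref. [4], and here, the section is instead the space on which the multiplet propagates. We know of no earlier $n=7$ multiplet in this setting, nor of covariant interactions for those of ref. [4].

We obtain four results.

1. A chiral $n=7$ multiplet exists (Section 2.1).
2. It has an $SL(8)\times SL(2)$-covariant interacting version with 32 supersymmetries. Its equations are equivalent to the superembedding constraints of the D6-brane on the M-theory section, and to those of the M5-brane on the IIB section (Sections 2.2–2.4).
3. The bosonic D6-brane equations have a closed covariant form in terms of a Pfaffian (Section 2.5).
4. All the multiplets of ref. [4] are, on shell, truncations of this one (Section 2.6).

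The second result uses the superembedding method, from which we quote two facts.

- In flat eleven-dimensional superspace, the *embedding condition* gives the M5-brane equations [10,11,12]. The condition says that the odd tangent space of the brane lies in the odd tangent space of the target.
- In flat IIA superspace, the embedding condition and the *$\mathcal F$-constraint* give the D6-brane equations, whose bosonic part is the Dirac–Born–Infeld system [13,14,15,16]. The constraint demands a two-form $\mathcal F$ with only bosonic frame components, whose exterior derivative is the pull-back of the NS three-form.

All statements below are local. The non-linear ones hold for field strengths in a neighbourhood of zero, and hence to all orders in perturbation theory.

## 2. Construction of the multiplets

We use complexified groups, so $\overline H=SL(8)$, with indices $a,b,\ldots$. The R-symmetry is $SL(2)$, with indices $i,j,\ldots$ and $\varepsilon_{12}=\varepsilon^{12}=1$. For the compact form $SU(8)$ a chiral multiplet is necessarily complex. Minkowski signature corresponds to $SU^*(8)$ [17]. The modules $\mathbf{28}$ and $(\mathbf 8,\mathbf 2)$ of $SU^*(8)\times SU(2)$ are real, so chirality is then compatible with reality.

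An element of $R_1=\mathbf{56}$ is a pair of antisymmetric matrices $x=(x_{ab})$ and $\bar x=(x^{ab})$. The projection on $R_2=\mathbf{133}=\mathbf{63}\oplus\mathbf{70}$ is
$$
x\times y=\big((x\bar y+y\bar x)_0\,,\ x\wedge y-*(\bar x\wedge\bar y)\big).\tag{2.1}
$$
The subscript $0$ removes the trace. The second entry vanishes when $x_{[ab}y_{cd]}=\frac1{24}\varepsilon_{abcdefgh}x^{ef}y^{gh}$.

The section condition on momenta is $p\times q=0$ together with $\operatorname{tr}(p\bar q-q\bar p)=0$. With $p\cdot q=\frac18\operatorname{tr}p\bar q$, it gives
$$
p\bar q+q\bar p=2\,p\cdot q,\qquad p\wedge q=*(\bar p\wedge\bar q).\tag{2.2}
$$
For a unit vector this means $\bar p=p^{-1}$ and $\operatorname{Pf}p=1$. We use the two standard solutions:

- **M-theory section:** $p=\bar p=p_m\gamma^m$, with seven antisymmetric $8\times8$ gamma matrices.
- **IIB section:** $p=p_m\rho^m\otimes1_2$ and $\bar p=p_m\bar\rho^m\otimes1_2$, with six $4\times4$ Weyl matrices.

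As in ref. [4], an equation is called covariant if it is built from $\overline H$-invariant tensors without reference to a choice of section.

The field strength $F$ of a potential in $R_2$ satisfies
$$
\partial\times F=0,\qquad F^M\partial_M\propto F_{ab}\partial^{ab}-F^{ab}\partial_{ab}=0.\tag{2.3}
$$
The second equation is an operator identity. On the M-theory section, write
$$
F_+=\tfrac12(F+\bar F)=\tfrac12\omega_{mn}\gamma^{mn}+\tau_m\gamma^m,\qquad
F_-=\tfrac12(F-\bar F)=\tfrac12G_{mn}\gamma^{mn}+v_m\gamma^m .\tag{2.4}
$$
Here $v$, $\omega$, $*G$ and $\tau$ are the vector, two-form, five-form and mixed components of a generalised vector [1]. Then eq. (2.3) is equivalent to
$$
v=0,\qquad d\omega=0,\qquad \partial^mG_{mn}=0.\tag{2.5}
$$
Indeed, the operator identity says $v=0$. The $\mathbf{63}$ is the traceless part of $\{\gamma^m,\partial_mF_+\}-[\gamma^m,\partial_mF_-]$, which gives the other two equations. The $\mathbf{70}$ is
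$$(1-*)\gamma^m\wedge\partial_mF_++(1+*)\gamma^m\wedge\partial_mF_-,$$
from which $\tau$ drops out by eq. (2.2). Under $Spin(7)$ its two terms lie in $\mathbf{35}$ and $\mathbf1\oplus\mathbf7\oplus\mathbf{27}$. Since $\mathbf7\otimes\mathbf{21}=\mathbf7\oplus\mathbf{35}\oplus\mathbf{105}$, they contain only $d\omega$ and $\partial^mG_{mn}$.

### 2.1. $n=7$, $R_2$

The multiplet consists of scalars $\phi_{ij}=\phi_{ji}$, a fermion $\chi_{ai}$, and a field strength subject to the self-duality condition $F^{ab}=0$. The 16 supercharges act as
$$
\begin{aligned}
Q_{ai}\phi_{jk}&=\varepsilon_{ij}\chi_{ak}+\varepsilon_{ik}\chi_{aj},\\
Q_{ai}\chi_{bj}&=\varepsilon_{ij}F_{ab}-\partial_{ab}\phi_{ij},\\
Q_{ai}F_{bc}&=-\partial_{bc}\chi_{ai}-2\partial_{ab}\chi_{ci}+2\partial_{ac}\chi_{bi}.
\end{aligned}\tag{2.6}
$$
The field equations are
$$
\partial^{ab}\chi_{bi}=0,\quad \Box\phi_{ij}=0,\quad \partial^{ab}F_{bc}=0,\quad \partial\wedge F=0,\quad F_{ab}\partial^{ab}=0.\tag{2.7}
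$$
The last three are eq. (2.3) with $\bar F=0$. We claim that they are preserved by supersymmetry, and that $\{Q_{ai},Q_{bj}\}=2\varepsilon_{ij}\partial_{ab}$ on their solutions.

The closure uses only $\varepsilon_{jk}X_i+\varepsilon_{ki}X_j+\varepsilon_{ij}X_k=0$. On the scalars the terms with $F$ cancel, leaving
$$
\{Q_{ai},Q_{bj}\}\phi_{kl}=-\partial_{ab}(\varepsilon_{jk}\phi_{il}-\varepsilon_{ik}\phi_{jl})+(k\leftrightarrow l)=2\varepsilon_{ij}\partial_{ab}\phi_{kl}.
$$
On the fermion,
$$
\begin{aligned}
\{Q_{ai},Q_{bj}\}\chi_{ck}={}&-2\partial_{ab}(\varepsilon_{jk}\chi_{ci}-\varepsilon_{ik}\chi_{cj})
-\partial_{bc}(\varepsilon_{jk}\chi_{ai}+\varepsilon_{ki}\chi_{aj}+\varepsilon_{ij}\chi_{ak})\\
&+\partial_{ac}(\varepsilon_{jk}\chi_{bi}+\varepsilon_{ki}\chi_{bj}+\varepsilon_{ij}\chi_{bk})
=2\varepsilon_{ij}\partial_{ab}\chi_{ck}.
\end{aligned}
$$
On the field strength the terms with $\phi$ cancel, and
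$$
\{Q_{ai},Q_{bj}\}F_{cd}=2\varepsilon_{ij}\big(\partial_{ab}F_{cd}-(\partial\wedge F)_{abcd}\big),
$$
where $(\partial\wedge F)_{abcd}=6\partial_{[ab}F_{cd]}$.

The variations of the field equations follow from eq. (2.2). For any $q$ in the section,
$$
\begin{aligned}
Q_{ck}\,\partial^{ab}\chi_{bi}&=-\varepsilon_{ki}\partial^{ab}F_{bc}+\delta^a_c\Box\phi_{ki},\\
Q_{ei}\,\partial^{ab}F_{bc}&=-\delta^a_c\Box\chi_{ei}+2\delta^a_e\Box\chi_{ci}+2\partial_{ec}\partial^{ab}\chi_{bi},\\
Q_{ei}\,(\partial\wedge F)&=-\iota_e(\partial\wedge\partial\wedge\chi_i),\\
Q_{ei}\,q^{bc}F_{bc}&=4q_{eb}\partial^{bc}\chi_{ci}.
\end{aligned}\tag{2.8}
$$
The Dirac equation implies $\Box\chi=0$, which also covers the variation of $\Box\phi$. By the second relation in eq. (2.2), $\partial\wedge\partial\wedge\chi$ is proportional to the dual of $\partial^{[ab}\partial^{c]d}\chi_d$, so it vanishes too. This proves the claim.

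The transformations lift to the potential. Write $F_M=(A\cdot\partial)_M+\partial_MA_0$, where $A\in\mathfrak e_7$ acts on the index of the derivative, and the derivative acts on $A$. The singlet $A_0$ contributes only to the component $\tau$, and can locally be absorbed in $A$. For the $\mathfrak{sl}(8)$ part,
$$(A\cdot\partial)_{bc}=\partial_{ec}A_b{}^e+\partial_{be}A_c{}^e,\qquad (A\cdot\partial)^{bc}=-\partial^{ec}A_e{}^b-\partial^{be}A_e{}^c.$$
Set
$$
\delta A_c{}^e=2\epsilon^{ei}\chi_{ci}-\tfrac14\delta^e_c\,\epsilon^{di}\chi_{di},\qquad \delta A_0=-\tfrac12\epsilon^{di}\chi_{di},
$$
with the $\mathbf{70}$ inert. This reproduces eq. (2.6) for $F_{ab}$. In $\delta F^{ab}$ the trace terms cancel, and only the Dirac equation remains.

On the M-theory section, $\bar F=0$ means $\omega=G$ and $\tau=v$. Eq. (2.5) then gives Maxwell's equations, and we have the seven-dimensional vector multiplet.

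On the IIB section, $F_{ab}\partial^{ab}=0$ leaves
$$F=F_2\otimes\sigma_2+F_1\otimes\sigma_1+F_3\otimes\sigma_3,$$
with $F_2$ a self-dual three-form and $F_1,F_3$ one-forms. The equation $\partial^{ab}F_{bc}=0$ makes all three closed and co-closed. The remaining first derivatives lie in a $\mathbf{45}$ of $SL(4)$ and two $SO(2)$-charged $\mathbf{20}'$'s. None of these occurs in $\mathbf{70}=(\mathbf1,\mathbf5)\oplus(\mathbf{15},\mathbf3)\oplus(\mathbf{20}',\mathbf1)$, so $\partial\wedge F=0$ adds nothing. We obtain a chiral two-form and $2+3$ scalars, which is the $(2,0)$ tensor multiplet.

### 2.2. $n=7$, interactions

Let $\phi$ and $\chi$ be superfields depending on $x^m$ and $\theta^{ai}$. We treat $\chi$ as a Goldstone fermion, in the manner of ref. [18], and define
$$
\begin{aligned}
\nabla_{ai}&=\frac{\partial}{\partial\theta^{ai}}+\varepsilon_{ij}\theta^{bj}\partial_{ab}+\varepsilon^{jk}(\nabla_{ai}\chi_{bj})\chi_{ck}\partial^{bc},\\
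\nabla_M&=\partial_M+\varepsilon^{jk}(\nabla_M\chi_{bj})\chi_{ck}\partial^{bc}.
\end{aligned}\tag{2.9}
$$
These implicit definitions are solved by iteration. The coupling constant has been scaled to one. The first field equation is
$$
\boxed{\ \nabla_{ai}\phi_{jk}=\varepsilon_{ij}\chi_{ak}+\varepsilon_{ik}\chi_{aj}\ }\tag{2.10}
$$
The second will be a non-linear version of $F_{ab}\partial^{ab}=0$. To state it we need the geometry of eq. (2.10).

Add coordinates $y_{ij}$ and $\psi_{ai}$. Define odd vector fields by
$$
D_{ai}=\frac{\partial}{\partial\theta^{ai}}+\varepsilon_{ij}\theta^{bj}\partial_{ab}+\ldots,\qquad
\bar D^{ai}=\frac{\partial}{\partial\psi_{ai}}+\varepsilon^{ij}\psi_{bj}\partial^{ab},
$$
where the omitted term is fixed by $D_{ai}y_{jk}=\varepsilon_{ij}\psi_{ak}+\varepsilon_{ik}\psi_{aj}$. For a commuting spinor $s=(\lambda,\mu)$, the operator $(\lambda D+\mu\bar D)^2$ maps $p_mx^m+\nu^{jk}y_{jk}$ to $s^t\Gamma(p,\nu)s$, where
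$$
\Gamma=\begin{pmatrix}p\varepsilon&\varepsilon\nu\\-\nu\varepsilon&\bar p\varepsilon\end{pmatrix},\qquad
\bar\Gamma=\begin{pmatrix}-\bar p\varepsilon&\nu\varepsilon\\-\varepsilon\nu&-p\varepsilon\end{pmatrix},\qquad
\Gamma\bar\Gamma=p\cdot p+\det\nu .\tag{2.11}
$$
This is therefore a flat superspace with 32 supercharges and three bosonic directions beyond the section.

Put $\Xi_{ai,bj}=\nabla_{ai}\chi_{bj}$ and $Y_{ij}=\nabla\phi_{ij}$, the latter with the bosonic derivative. Eq. (2.10) says that $D_{ai}+\Xi_{ai,bj}\bar D^{bj}$ is tangent to the surface $y=\phi$, $\psi=\chi$. It is thus the embedding condition. Both $\Xi$ and $Y$ are components of pulled-back invariant forms, so any equation between them respects all 32 supersymmetries.

Let $\Pi$ be the invariant bosonic one-forms, and let $\Sigma$ be the odd tangent space, $\mu=\lambda\Xi$. The combination of $\Pi$'s conormal to the surface pulls back to zero. Its exterior derivative on two odd vectors gives
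$$
s^t\,\Gamma(-\nu^{jk}Y_{jk},\nu)\,s=0\qquad\text{for all }s\in\Sigma\text{ and all }\nu.\tag{2.12}
$$

To solve this, suppose first that $Y=0$. Take $\nu=\xi\xi$ and $\lambda=\lambda_1\xi+\lambda_2\eta$, with $\varepsilon_{ij}\eta^i\xi^j=1$. Eq. (2.12) becomes
$$\lambda_2^a(\lambda_1^b\xi^l+\lambda_2^b\eta^l)\,\Xi_{bl,ak}\,\xi^k=0.$$
The first term makes $\Xi$ antisymmetric in its $SL(2)$ indices. The second then gives
$$
\Xi_{ai,bj}=\varepsilon_{ij}h_{ab},\qquad h_{ab}=-h_{ba},\qquad\text{that is,}\quad \mu=h\varepsilon\lambda .\tag{2.13}
$$

For $Y\ne0$, first rotate the bosonic tangent space onto the section. Let $Y^I$, $I=1,2,3$, be orthonormal components, and put $m^{IJ}=Y^I\cdot Y^J$. The rotation is generated by the products $\bar\Gamma(p,0)\Gamma(0,\nu)$, with parameter $(\arctan\sqrt m/\sqrt m)\,Y$. This is a covariant expression, so eq. (2.13) in the rotated frame defines $h$ as a covariant function of $\Xi$ and $Y$.

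Let $\tilde h=(\operatorname{Pf}h)\,h^{-1}$, a cubic polynomial in $h$. The second field equation is
$$
\boxed{\ h_{ab}\partial^{ab}+\tilde h^{ab}\partial_{ab}=0\ }\tag{2.14}
$$
It means that $v_h(p):=\operatorname{tr}(h\bar p+\tilde hp)$ vanishes for all $p$ in the section. The rotated frame is unique up to rotations of the section and of its normal space, and these preserve the condition. So eq. (2.14) is also Lorentz invariant in the target.

Eqs. (2.10) and (2.14) are manifestly $SL(8)\times SL(2)$ covariant. At linear order $h=F$, and the superspace algebra gives eqs. (2.6) and $\partial\wedge F=0$. The other equations in (2.7) then follow from eq. (2.14) through eq. (2.8).

We record two facts for use on both sections.

**The condition on $h$.** For a unit vector $p$, the matrix $X=\bar ph$ has doubly degenerate eigenvalues $x_1,\ldots,x_4$. Their elementary symmetric polynomials are
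$$e_1=\tfrac12\operatorname{tr}X,\quad e_2=\tfrac18(\operatorname{tr}X)^2-\tfrac14\operatorname{tr}X^2,\quad e_3=\tfrac12\operatorname{tr}\tilde hp,\quad e_4=\operatorname{Pf}h .$$
Since $\operatorname{Pf}(p\pm h)=\prod_a(1\pm x_a)$,
$$
v_h(p)=\operatorname{Pf}(p+h)-\operatorname{Pf}(p-h).\tag{2.15}
$$
The linear part $\operatorname{tr}h\bar p$ imposes independent conditions. Near zero the set $Z=\{h:v_h=0\}$ is therefore a manifold, of dimension 21 on the M-theory section and 22 on the IIB section.

**Closed forms.** A closed two- or three-form $I$ on the surface vanishes if all its components with at least two odd legs vanish.

To prove this, write $\{\nabla_A,\nabla_B\}=2T^m_{AB}\nabla_m$, with $A=(ai)$. The component of $dI=0$ with three odd legs is $T^m_{(AB}I_{C)m\ldots}=0$. If this forces $I_{Cm\ldots}=0$, the next component is $T^m_{AB}I_{m\ldots}=0$, and so $I=0$.

Injectivity is an open condition, so we may set $\Xi=0$. Contract with $\lambda^{ai}=(\lambda^1,\lambda^2)$ and separate the bidegrees. It remains to show that $p(\lambda^1)\lambda^1=0$ has no non-zero solution $p(\lambda^1)$ that is linear in $\lambda^1$ and takes values in the section.

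On the M-theory section the vectors $\gamma^m\lambda^1$ are independent for generic $\lambda^1$, which settles the matter. On the IIB section a generic $\lambda^1$ is a $4\times2$ matrix of rank two. A non-zero $p$ annihilating it lies on the null line determined by its column space. As $\lambda^1$ varies, these lines sweep out the null cone. The image of a non-zero solution would thus be a linear space of null vectors that spans the section, which is impossible.

### 2.3. $n=7$, M-theory section

Here eqs. (2.10) and (2.14) are equivalent to the D6-brane constraints in static gauge.

With $\Theta^\pm=\lambda\pm\varepsilon\mu$, the quadratic form in eq. (2.11) is
$$
\tfrac12\sum_\pm\Theta^{\pm t}\,(p_m\gamma^m\varepsilon\mp\varepsilon\nu\varepsilon)\,\Theta^\pm .
$$
The two terms are ten-dimensional Weyl matrices of opposite chirality. The target is thus IIA superspace, and eq. (2.10) is its embedding condition. It remains to show that eq. (2.14) is equivalent to the $\mathcal F$-constraint, $d\mathcal F=\Omega_3$.

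The closed form $\Omega_3$ is $\Pi$ contracted with the *difference* of the two bilinears whose *sum* is $d\Pi$. The component of $d\mathcal F-\Omega_3$ with three odd legs vanishes identically. We examine the component with two odd legs in the frame $Y=0$, where $\Theta^\pm=(1\mp h)\lambda$. With $\gamma_\pm^m=(1\pm h)\gamma^m(1\mp h)$, it vanishes precisely when
$$
\mathcal F_{mn}(\gamma_-^n+\gamma_+^n)=\gamma_{-m}-\gamma_{+m}.
$$
This fixes our sign convention for $\mathcal F$. The equation can be rewritten as
$$
U^{-1}\gamma^mU=\Big(\frac{1+\mathcal F}{1-\mathcal F}\Big)^m{}_n\,\gamma^n,\qquad U=\frac{1+h}{1-h}\in SO(8),\tag{2.16}
$$
the Cayley relation familiar from D-brane $\kappa$-symmetry [19]. It has a solution $\mathcal F$, which is then unique, exactly when $U\in Spin(7)$.

We now show that this is the condition $h\in Z$. Both sets are 21-dimensional manifolds near $h=0$, so one inclusion suffices. By equivariance and continuity we may check it on a maximal torus,
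$$U=\exp\sum_r\vartheta_rJ_r,\qquad J_r=-i\gamma^{2r-1}\gamma^{2r},\quad r=1,2,3.$$
Choose a basis in which $\gamma^7=J_1J_2J_3=\operatorname{diag}(1,1,1,1)\otimes\sigma_2$. The matrices $J_1,J_2,J_3$ have the sign patterns $(++--)$, $(+-+-)$ and $(+--+)$. Then $h=\operatorname{diag}(\tanh u_a)\otimes\sigma_2$, with
$$
u_1+u_2=\vartheta_1,\quad u_1+u_3=\vartheta_2,\quad u_1+u_4=\vartheta_3,\quad \textstyle\sum_a u_a=0.\tag{2.17}
$$
Torus invariance leaves only the seventh component of $v_h$. By eq. (2.15) it equals
$$
\prod_a(1+\tanh u_a)-\prod_a(1-\tanh u_a)=\frac{2\sinh\sum_a u_a}{\prod_a\cosh u_a}=0 .
$$

Hence the $\mathcal F$-constraint implies eq. (2.14). Conversely, given eq. (2.14), define $\mathcal F$ by eq. (2.16). Then $d\mathcal F-\Omega_3$ is closed and has no components with two or more odd legs. It vanishes by Section 2.2.

### 2.4. $n=7$, IIB section

Here the same two equations are equivalent to the M5-brane embedding condition in static gauge. The two additional scalars are determined up to constants.

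Let $K=1_4\otimes(k_1\sigma_1+k_3\sigma_3)$, which commutes with all momenta. Adding $K$ to each off-diagonal block in eq. (2.11) gives
$$\Gamma\bar\Gamma=p\cdot p+\det\nu+k_1^2+k_3^2.$$
This extends the target to eleven dimensions, with two new coordinates $z_1,z_3$. We must show that eq. (2.14) is the condition for a solution of eq. (2.10) to lift to this space.

In the frame $Y=0$, the analogue of eq. (2.12) for the new directions is as follows. For each $K$ there must be a vector $w=w(K)$ in the section with
$$
w-h\bar wh+Kh+hK=0.\tag{2.18}
$$
Up to sign, $w$ is the covariant gradient of $k\cdot z$. It is unique when it exists.

For $w=0$ the solutions are $h=h_0\otimes\sigma_2$, with $h_0$ a symmetric $4\times4$ matrix. All other solutions near zero are obtained from these by rotations mixing the section with the $z$-plane. They form a family with $10+12=22$ parameters $(h_0,w)$. To first order,
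$$h=h_0\otimes\sigma_2-\tfrac12\sum_{r=1,3}w(\sigma_r)\,(1_4\otimes\sigma_r),$$
so the family is a 22-dimensional manifold.

To see that it lies in $Z$, take $K$ invertible and a unit vector $p$ orthogonal to $w(K)$. Put $X=\bar ph$ and $N=\bar pw=-\bar wp$. Multiplying eq. (2.18) by $\bar p$ gives $N+XNX+KX+XK=0$, or
$$
(1+X)(N+K)(1+X)=-(1-X)(N-K)(1-X).
$$
Conjugation by $1_4\otimes\sigma_2$ fixes $N$ and reverses $K$. Thus $\det(N+K)=\det(N-K)$, and this is non-zero for small $w$. Taking determinants and using continuity from $h=0$, we get $\operatorname{Pf}(p+h)=\operatorname{Pf}(p-h)$.

By eq. (2.15), $v_h$ vanishes on the orthogonal complements of both $w(\sigma_1)$ and $w(\sigma_3)$. These generically span the section, so $v_h=0$ generically, and by continuity on the whole family. Since $\dim Z=22$, the family coincides with $Z$ near zero.

An M5-brane therefore satisfies eq. (2.14). Conversely, eq. (2.14) provides the vectors $w$, and with them two one-forms $\Pi_r$ having only bosonic legs. Let $\Omega_r$ be the closed fermion bilinear that $d\Pi_r$ equals in eleven dimensions. Eq. (2.18) says that $d\Pi_r-\Omega_r$ has no component with two odd legs. It vanishes by Section 2.2, and the Poincaré lemma yields $z_r$.

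### 2.5. $n=7$, Born–Infeld equations

The bosonic D6-brane equations can be written in terms of the same matrix $h$. Define a generalised vector and a quadratic form on momenta by
$$
\boxed{\ F_{ab}=\frac{h_{ab}}{1-\operatorname{Pf}h},\qquad F^{ab}=-\frac{\tilde h^{ab}}{1-\operatorname{Pf}h}\ }\tag{2.19}
$$
$$
\mathcal T(p,p)=\frac{(1+\operatorname{Pf}h)\,p\cdot p+\frac18(\operatorname{tr}\bar ph)^2-\frac14\operatorname{tr}(\bar ph\bar ph)}{1-\operatorname{Pf}h}.\tag{2.20}
$$
The scalars induce a generalised vielbein
$$
E=\exp\Big[\Big(\frac{\log(1+m)}{2m}\Big)_{IJ}\,(\partial\phi^I)^\sharp\times_{\rm ad}\partial\phi^J\Big],\qquad m^{IJ}=\partial\phi^I\cdot\partial\phi^J .
$$
Here $\sharp$ uses the flat generalised metric. The symbol $\times_{\rm ad}$ is the projection on $\mathfrak e_7\oplus\mathbb C$ that occurs in the generalised Lie derivative [1], normalised to be the tensor product on an ordinary vector and covector. On a section, $E$ is the ordinary vielbein of $g=\eta+\partial\phi^I\partial\phi^I$.

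Regard eqs. (2.19) and (2.20) as components in this frame. We claim that, on the M-theory section,
$$
\partial\times F=0,\qquad F^M\partial_M=0,\qquad \partial_M\big(\sqrt{\det(1+m)}\;\mathcal T^{MN}\partial_N\phi^I\big)=0\tag{2.21}
$$
are the Bianchi identity and the field equations of $\sqrt{\det(g+\mathcal F)}$. Thus the interacting field strength still has a potential in $R_2$. The self-duality condition $\bar F=0$ is replaced by eq. (2.19).

The second equation in (2.21) is eq. (2.14), so $h$ and $\mathcal F$ are related by eq. (2.16). We evaluate everything on the torus (2.17). There $\frac12\mathcal F_{mn}\gamma^{mn}=\sum_r J_r\tanh\vartheta_r$, and
$$L:=\sqrt{\det(1+\mathcal F)}=\Big(\prod_r\cosh\vartheta_r\Big)^{-1}.$$
Write $c_a=\cosh u_a$, $s_a=\sinh u_a$ and $C=c_1c_2c_3c_4$. The addition formulas give
$$
\begin{aligned}
2c_1c_2&=\cosh\vartheta_1+\cosh(\vartheta_2+\vartheta_3),&
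2s_1s_2&=\cosh\vartheta_1-\cosh(\vartheta_2+\vartheta_3),\\
2c_3c_4&=\cosh\vartheta_1+\cosh(\vartheta_2-\vartheta_3),&
2s_3s_4&=\cosh\vartheta_1-\cosh(\vartheta_2-\vartheta_3).
\end{aligned}
$$
It follows that $1-\operatorname{Pf}h=1/(LC)$. The $J_1$ components of $h$ and $\tilde h$ are, respectively,
$$
\frac{\sinh\vartheta_1}{4C}(c_1c_2+c_3c_4),\qquad \frac{\sinh\vartheta_1}{4C}(s_1s_2+s_3s_4).
$$
The $J_1$ components of $4F_+$ and $4F_-$ are then $\tanh\vartheta_1$ and $L\sinh\vartheta_1\cosh\vartheta_1$, and likewise for $J_2$ and $J_3$. In the notation of eq. (2.4),
$$
4\omega=\mathcal F,\qquad 4G=\frac{L\,\mathcal F}{1-\mathcal F^2}.
$$
After conversion with $E$, eq. (2.5) says that the two-form $\mathcal F$ and the five-form $*_gG$ are closed. These are the Bianchi identity and the Born–Infeld equation.

For the scalars, take a unit vector $p$. By eq. (2.15), the numerator of $\mathcal T(p,p)$ is $1+e_2+e_4=\operatorname{Pf}(p+h)=\operatorname{Pf}(p-h)$. Its square is $\prod_a(1-x_a^2)=\operatorname{Pf}(p-h\bar ph)$. By eq. (2.16),
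$$
p-h\bar ph=(1+h)\,p'_m\gamma^m\,(1-h),\qquad p'=p\,(1-\mathcal F)^{-1}.
$$
Since $\det(1+h)=C^{-2}$, the numerator equals $p'\cdot p'/C$. Hence
$$\mathcal T=\frac{L}{1-\mathcal F^2},$$
which is the symmetric part of $L(1+\mathcal F)^{-1}$. The last equation in (2.21) is therefore the Dirac–Born–Infeld scalar equation.

Rational formulas of this kind, with only Lorentz covariance, were found for the M5-brane [11] and the D4-brane [14]. Eq. (2.19) shows that in seven dimensions the whole non-linearity of the constitutive relation is governed by the $SL(8)$ invariant $\operatorname{Pf}h$.

### 2.6. $n=4,5,6$

Choose $7-n$ orthonormal vectors $\omega_r$ in the section, and let the fields be independent of these directions. Eqs. (2.10) and (2.14) remain covariant under the common stabiliser of the $\omega_r$. For $n=6,5,4$ this is $Sp(8)$, $Sp(4)\times Sp(4)$ and $Sp(4)$, which is the complexified $\overline H$ in each case. At linear order the conditions $v_h(\omega_r)=0$ remove the singlets in $F_{ab}$.

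For $n=6$ this leaves a traceless $F_{ab}$, and eq. (2.6) is the $R_2$ multiplet of ref. [4] up to normalisations.

For lower $n$ we also restrict to configurations invariant under a finite symmetry group, which is always consistent. Besides $SL(8)\times SL(2)$, we use the symmetry $\zeta:(\phi,\chi)\mapsto-(\phi,\chi)$, under which $h$ and $v_h$ are odd.

For $n=5$, the involution $\bar\omega_1\omega_2\otimes i\sigma_3$ commutes with $\overline H$, fixes the remaining momenta and preserves eight of the $Q$'s. Its invariant bosons are $\phi_{12}$ and the $(\mathbf4,\mathbf4)$ in $F$. If it is composed with $\zeta$, they are $\phi_{11}$, $\phi_{22}$ and the $(\mathbf5,\mathbf1)\oplus(\mathbf1,\mathbf5)$. These are the $R_2$ and $R_3$ multiplets, with auxiliary fields eliminated.

For $n=4$, under $Sp(4)\times Spin(3)$ we have
$$\mathbf8=(\mathbf4,\mathbf2),\qquad \mathbf{28}=(\mathbf{10},\mathbf1)\oplus(\mathbf5,\mathbf3)\oplus(\mathbf1,\mathbf3).$$
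The quaternion group, embedded diagonally in $Spin(3)\times SL(2)$, preserves four of the $Q$'s. Its invariant bosons form the $\mathbf{10}$, which is the $R_2$ multiplet. Twisting its action with $\zeta$ through a non-trivial sign character selects one $\mathbf5$ and one scalar instead. This is the on-shell content of both the $R_3$ and the $R_4$ multiplet, which differ by exchanging Bianchi identity and field equation.

In each case the truncated non-linear equations are an $\overline H$-covariant interacting version of the free multiplet.

## 3. Summary and outlook

The series of non-gravitational exceptional supermultiplets extends to $n=7$, and its last member contains all the others on shell. Table 1 lists the result. Each multiplet has covariant Born–Infeld interactions.

| $n$ | potential | field strength under $\overline H$ | further scalars | linear supersymmetries |
|---|---|---|---|---|
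| 7 | $R_2$, self-dual | $\mathbf{28}$ | 3 | 16 |
| 6 | $R_2$ | $\mathbf{27}$ | 3 | 16 |
| 5 | $R_2$ | $(\mathbf4,\mathbf4)$ | 1 | 8 |
| 5 | $R_3$ | $(\mathbf5,\mathbf1)\oplus(\mathbf1,\mathbf5)$ | 2 | 8 |
| 4 | $R_2$ | $\mathbf{10}$ | 0 | 4 |
| 4 | $R_3$ or $R_4$ | $\mathbf5$ | 1 | 4 |

*Table 1: The chiral multiplet and its truncations.*

The two sections of the $n=7$ multiplet carry the zero modes of a Kaluza–Klein monopole in M-theory and in type IIB theory. This suggests a derivation from exceptional field theory on an external Taub–NUT space, which we have not attempted.

The construction is on shell, abelian, and in a flat background. The superfield equations have been analysed on both sections, but the explicit bosonic form (2.21) has been proved only on the M-theory section. Its first two equations make sense for any generalised vielbein, and so offer a starting point for coupling the multiplets to a curved exceptional geometry.
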